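\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Emb}{\operatorname{Emb}}

\begin{document}

\title[Semialgebraic covers and fiber bundles]{Semialgebraic covers and fiber bundles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A compact Riemann surface is covered by $\PP^1$, by $\C$ or by the unit disc,
and each of these is a semialgebraic subset of $\PP^1$. In higher dimensions
such covers are rare. Claudon, H\"oring and Koll\'ar \cite{CHK} studied the
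quasi-projective ones. Koll\'ar and Pardon \cite{KP} then conjectured that a
semialgebraic universal cover of a normal projective variety splits into a
bounded symmetric domain, an affine space and a compact factor. Their main
theorem describes the semialgebraic covers whose deck group is a cocompact
lattice. This note gives a short proof of it.

Call a group action {\it uniform} if it is free, properly discontinuous and
has compact quotient.

\begin{thm}\cite[Thm.3]{KP}\label{main}
Let $\D$ be an irreducible bounded symmetric domain with $\dim\D\geq 2$, and
let $\Gamma$ act uniformly on $\D$ by biholomorphisms. Given a smooth
projective variety $X$ and a surjection $\sigma:\pi_1(X)\to\Gamma$, write
$\tilde X\to X$ for the cover defined by $\ker\sigma$. Each of the following
conditions implies the other two.
\begin{enumerate}
\item Some projective variety has a semialgebraic subset biholomorphic to
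$\tilde X$.
\item There is a holomorphic fiber bundle $g:X\to\D/\Gamma$ inducing $\sigma$.
\item There is a projective variety $F$ such that $\tilde X\cong\D\times F$.
\end{enumerate}
\end{thm}

\begin{rem}\label{conventions}
The subset in (\ref{main}.1) is a locally closed complex submanifold. We need
neither its openness nor any semialgebraicity of the deck transformations.
In (\ref{main}.2), ``inducing $\sigma$'' means that $g$ lifts to a
$\Gamma$-equivariant map $\tilde X\to\D$. As in \cite[7]{KP}, one is allowed
to replace the action on $\D$ by its complex conjugate. This is necessary,
since (\ref{main}.1) sees $\Gamma$ only as an abstract group.
\end{rem}

\begin{say}[Plan of the proof]\label{plan}
The topological input is a single computation, Lemma \ref{top.lem}, of the
lowest nonzero compactly supported cohomology group of a cover of finite
homotopy type. It shows that equivariant maps to $\D$ are onto, so harmonic map
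theory gives a holomorphic equivariant map $f:\tilde X\to\D$, as in \cite{KP}.

The main saving comes next. By Poincar\'e duality, the same computation says
that the class of a fiber of $f$ {\it generates} the top integral homology of
$\tilde X$. Subvarieties have positive degree, so all fibers have the same
dimension, are irreducible and have multiplicity one
(Proposition \ref{fibers.prop}).

Finally, the union of the fibers that are isomorphic to a given smooth fiber,
as polarized varieties, is semialgebraic and $\Gamma$-invariant. Its boundary
is too small to map onto $\D$, so by Lemma \ref{top.lem} the boundary is empty.
Thus all fibers are isomorphic.
\end{say}

\begin{say}[Earlier work]\label{earlier}
Three ideas are taken from \cite{KP}, which builds on \cite[Sec.2]{CHK}:
the use of harmonic maps, the principle that closed invariant semialgebraic
sets map onto the base, and bounding the degree of the graph of an embedding.
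So are the easy implications
(\ref{main}.2) $\Rightarrow$ (\ref{main}.3) $\Rightarrow$ (\ref{main}.1).
We do not need the proper homotopy equivalence of \cite[11--13]{KP}, the
splitting of homology \cite[Thm.15]{KP}, the theorem on generically finite maps
\cite[Thm.16]{KP}, or the comparison of the Chow varieties of $X$ and of a
compactification of $\tilde X$ in \cite[22]{KP}. Those auxiliary results also
allow singular spaces and arbitrary aspherical bases. Theorem \ref{main} does
not require that generality, and we do not recover it.

The recent preprint \cite{OAI} presents a proof of the whole conjecture on
universal covers. It takes the fiber bundle theorem \cite[Thm.20]{KP} as an
input, so it does not replace the original proof of Theorem \ref{main}. In its
last step the polarized isomorphism classes of certain fibers are shown to be
semialgebraic and dense, so that there is only one class. Our boundary argument
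is a variant of this idea.

The spectral sequence in Lemma \ref{top.lem} is a standard tool in the study
of duality for covering spaces; see \cite{Mil, Got} and \cite[Sec.4.1]{Hil}.
Liu, Maxim and Wang \cite{LMW} apply the compactly supported cohomology of
covers, together with perverse sheaves, to morphisms to aspherical varieties.
For the use of homology to control the components of fibers, compare
\cite{FdBK}.
\end{say}

\begin{say}[Analytic background]\label{analytic}
A bounded symmetric domain is always taken in its Harish-Chandra realization
$\D\subset\C^n$; see \cite[Chap.VIII]{Hel} and \cite{Wol}. It is convex,
semialgebraic and, in suitable linear coordinates, stable under
$z\mapsto\bar z$. The conjugate of an action $z\mapsto\gamma z$ is
$z\mapsto\overline{\gamma\bar z}$. The Bergman metric has nonpositive sectional
curvature. We use four classical theorems.
\begin{enumerate}
\item A continuous map between closed Riemannian manifolds is homotopic to a
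smooth harmonic map if the target has nonpositive sectional curvature
\cite{ES}.
\item Let $\D$ and $\Gamma$ be as in Theorem \ref{main}. A harmonic map from a
compact connected K\"ahler manifold to $\D/\Gamma$ that is a submersion at some
point is holomorphic or antiholomorphic \cite[Thm.6.7]{Siu}.
\item A proper holomorphic submersion whose fibers are all biholomorphic to one
connected manifold is a holomorphic fiber bundle \cite{FG}.
\item Over a contractible Stein manifold, a holomorphic fiber bundle whose
structure group is a complex Lie group is trivial \cite{Gra}. This applies
whenever the fiber is a compact complex manifold \cite{BM}.
\end{enumerate}
\end{say}

\section{Covers of finite homotopy type}

From now until (\ref{main.pf}), $\D$ may be any convex domain in $\C^n$, and
$\Gamma$ acts uniformly on it by biholomorphisms. Coefficients are in $\Z$
unless indicated. Since $\D$ is homeomorphic to $\R^{2n}$, the group
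$H^{2n}_c(\D)$ is infinite cyclic. For each $z\in\D$, its positive generator
$\tau$ is the image of the positive generator $\tau_z$ of
$H^{2n}(\D,\D\setminus\{z\})$.

\begin{defn}
A topological space is {\it tame} if it is metrizable, locally compact, locally
contractible and homotopy equivalent to a finite CW complex. The first three
conditions serve only to identify singular cohomology with sheaf cohomology.
\end{defn}

\begin{lem}\label{top.lem}
Let $\Gamma$ act uniformly on a nonempty tame space $Z$, and let $f:Z\to\D$ be
continuous and equivariant.
\begin{enumerate}
\item The map $f$ is proper and surjective.
\item If $Z$ is connected, then $H^k_c(Z)=0$ for $k<2n$, and $H^{2n}_c(Z)$ is
infinite cyclic with generator $f^*\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f$ is a base change of the map $Z/\Gamma\to\D/\Gamma$ of compact
spaces, so it is proper.

We first prove (\ref{top.lem}.2). Put $\Lambda=\Z[\Gamma]$, let
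$p:Z\to Z/\Gamma$ be the projection, and let $A$ be an abelian group with
trivial action. The direct image with proper supports $p_!A$ is the local
system defined by $A\otimes\Lambda$. Since $p$ has discrete fibers and
$Z/\Gamma$ is compact, we get the first of the identifications
$$
H^i_c(Z,A)=H^i(Z/\Gamma,A\otimes\Lambda),\qquad
H^i_c(\D,A)=H^i(\D/\Gamma,A\otimes\Lambda).
$$
The second is obtained in the same way, and the two are compatible with
pull-back by $f$. As $\D/\Gamma$ is a $K(\Gamma,1)$, the second one gives
$$
H^i(\Gamma,A\otimes\Lambda)=0\quad\text{for } i\neq 2n.
\eqno{(\ref{top.lem}.3)}
$$
This remains true for an arbitrary $\Gamma$-module $A$ and the diagonal action
on $A\otimes\Lambda$. Indeed,
$a\otimes\gamma\mapsto\gamma^{-1}a\otimes\gamma$ turns the diagonal action into
the action on the second factor alone.

Now take the Cartan--Leray spectral sequence of $p$,
$$
E_2^{i,j}=H^i\bigl(\Gamma,H^j(Z,\Lambda)\bigr)\ \Longrightarrow\
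H^{i+j}(Z/\Gamma,\Lambda)=H^{i+j}_c(Z).
$$
The natural equivariant map $H^j(Z)\otimes\Lambda\to H^j(Z,\Lambda)$ is an
isomorphism, because $Z$ has the homotopy type of a finite complex and
$\Lambda$ is a free abelian group. By (\ref{top.lem}.3), only the column
$i=2n$ is nonzero. Hence $H^k_c(Z)=0$ for $k<2n$, and the edge map
$$
H^{2n}_c(\D)=H^{2n}(\Gamma,\Lambda)=E_2^{2n,0}\longrightarrow H^{2n}_c(Z)
$$
is an isomorphism. The edge map is pull-back by the classifying map
$Z/\Gamma\to\D/\Gamma$, so it equals $f^*$. This proves (\ref{top.lem}.2).

For surjectivity, note that $Z$ has finitely many connected components. The
stabilizer of one of them has finite index in $\Gamma$, so it acts uniformly
on that component and on $\D$. We may therefore assume that $Z$ is connected.
If $z\notin f(Z)$, then $f^*\tau$ is the image of
$f^*\tau_z\in H^{2n}(Z,Z)=0$, contrary to (\ref{top.lem}.2).
\end{proof}

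\begin{say}[Notation]\label{notation}
Let $X$ be a smooth projective variety of dimension $n+r$, let $\tilde X\to X$
be a connected Galois cover with group $\Gamma$, and let $f:\tilde X\to\D$ be
holomorphic and equivariant. Write $g:X\to\D/\Gamma$ for the induced map. The
fibers $F_z:=f^{-1}(z)$ are given their reduced structure. The covering maps
each $F_z$ isomorphically onto a fiber of $g$, so $F_z$ is projective.

Fix a very ample line bundle on $X$ and let $h\in H^2(\tilde X)$ be the
pull-back of its first Chern class. Then $h$ is $\Gamma$-invariant and
restricts to a very ample class on every fiber.
\end{say}

\begin{prop}\label{fibers.prop}
In the setting of (\ref{notation}), assume that $\tilde X$ is tame.
\begin{enumerate}
\item Every $F_z$ is irreducible of dimension $r$, and its class
$e=[F_z]\in H_{2r}(\tilde X)$ is independent of $z$.
\item The map $f$ is a submersion at every smooth point of every $F_z$.
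\item The map $f$ is open.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{top.lem}.1) the fibers are nonempty and $r\geq 0$. Define $e$ to be
the Poincar\'e dual of $f^*\tau$. By (\ref{top.lem}.2) and Poincar\'e duality
on the manifold $\tilde X$,
$$
H_k(\tilde X)=0\ \text{ for } k>2r,\qquad H_{2r}(\tilde X)=\Z e\cong\Z.
\eqno{(\ref{fibers.prop}.4)}
$$
Let $V_1,\dots,V_s$ be the irreducible components of $F_z$. Since $F_z$ is
defined by $n$ equations, $\dim V_i\geq r$. Since $V_i$ has positive degree
with respect to $h$, its homology class in $\tilde X$ is nonzero. So
(\ref{fibers.prop}.4) gives $\dim V_i=r$ and $[V_i]=a_ie$ for some $a_i\in\Z$.

Under the duality isomorphism
$$
H^{2n}(\tilde X,\tilde X\setminus F_z)\cong H_{2r}(F_z)
=\textstyle\bigoplus_i\Z[V_i],
$$
the class $f^*\tau_z$ corresponds to some $\sum m_i[V_i]$. Thus
$e=\sum m_i[V_i]$ in $H_{2r}(\tilde X)$. To compute $m_i$, take any smooth
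point $x$ of $F_z$ that lies on $V_i$, and a small $n$-dimensional complex
ball $T\subset\tilde X$ that meets $F_z$ only at $x$, transversally.
Restricting $f^*\tau_z$ to $(T,T\setminus\{x\})$ shows that $m_i$ is the local
degree of $f|_T$ at $x$. The local degree of a holomorphic map at an isolated
point of a fiber is positive, and it equals $1$ only if the map is
biholomorphic near that point \cite[Sec.5.2]{GH}.

It follows that
$\langle h^r,e\rangle=\sum m_i\langle h^r,[V_i]\rangle>0$, and so each $a_i$
is positive. But
$$
\textstyle\sum_i m_ia_i=1,
$$
hence $s=1$ and $m_1=a_1=1$. This proves (\ref{fibers.prop}.1). It also shows
that $f|_T$ is biholomorphic near $x$, which gives (\ref{fibers.prop}.2).

An open set that meets $F_z$ contains a smooth point of $F_z$. By
(\ref{fibers.prop}.2) its image contains a neighborhood of $z$. This proves
(\ref{fibers.prop}.3).
\end{proof}

\section{Fibers of semialgebraic covers}

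\begin{say}[Semialgebraic sets]\label{sa}
A subset of a complex quasi-projective variety is {\it semialgebraic} if, in
affine charts, it is a finite Boolean combination of sets given by polynomial
inequalities in the real and imaginary parts of the coordinates. We use the
following facts from \cite[Chaps.2 and 9]{BCR}.
\begin{enumerate}
\item Semialgebraic sets are stable under Boolean operations, closure, and
images and preimages by algebraic morphisms.
\item A semialgebraic set has finitely many connected components. Each is
semialgebraic and path connected.
\item A locally compact semialgebraic set is tame.
\item If $S\neq\emptyset$ is semialgebraic, then
$\dim_\R(\overline S\setminus S)<\dim_\R S$.
\end{enumerate}
\end{say}

\begin{say}[Spaces of embeddings]\label{emb}
Let $F$ be a smooth projective variety of dimension $r$ with a very ample class
$h_F$, and let $\ell$ be the hyperplane class of $\PP^N$. The graph of a
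holomorphic map $\phi:F\to\PP^N$ is a subvariety of $F\times\PP^N$ of degree
$\langle(h_F+\phi^*\ell)^r,[F]\rangle$. The embeddings whose graph has a given
degree $d$ are the complex points of a quasi-projective scheme
$\Emb_d(F,\PP^N)$, and evaluation
$$
\ev:\Emb_d(F,\PP^N)\times F\to\PP^N
$$
is an algebraic morphism. Indeed, graphs of embeddings form an open subscheme
of the Hilbert scheme of $F\times\PP^N$, and subvarieties of given dimension
and degree have only finitely many Hilbert polynomials
\cite[Secs.2--4]{Gro}.
\end{say}

\begin{thm}\label{bundle.thm}
In the setting of (\ref{notation}), assume that $\tilde X$ is biholomorphic to
a semialgebraic, locally closed complex submanifold of $\PP^N$. Then
$g:X\to\D/\Gamma$ is a holomorphic fiber bundle.
\end{thm}

\begin{proof}
Identify $\tilde X$ with this submanifold. It is tame by (\ref{sa}.3), so
Proposition \ref{fibers.prop} applies. By Sard's theorem $f$ has a smooth
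fiber $F$. Put $h_F=h|_F$ and
$$
E:=\bigl\{\text{holomorphic embeddings }\phi:F\to\tilde X
\text{ with }\phi^*h=h_F\bigr\},\qquad
Z:=\bigcup_{\phi\in E}\phi(F).
$$
The set $Z$ contains $F$. It is $\Gamma$-invariant because $h$ is.

For $\phi\in E$ the map $f\circ\phi:F\to\C^n$ is constant, since $F$ is compact
and connected. So $\phi(F)$ lies in a fiber, and by (\ref{fibers.prop}.1) it
equals that fiber. Therefore $\phi_*[F]=e$, and $Z=f^{-1}(S)$ for some subset
$S\subset\D$.

We claim that $Z$ is semialgebraic. The graph of $\phi\in E$ has degree
$$
\langle(h_F+\phi^*\ell)^r,[F]\rangle
=\langle\phi^*(h+\ell|_{\tilde X})^r,[F]\rangle
=\langle(h+\ell|_{\tilde X})^r,e\rangle=:d,
$$
which does not depend on $\phi$. Thus $E$ is contained in
$$
M:=\bigl\{\phi\in\Emb_d(F,\PP^N):\phi(F)\subset\tilde X\bigr\}.
$$
The complement of $M$ is the projection of
$\ev^{-1}(\PP^N\setminus\tilde X)$, so $M$ is semialgebraic. A path in $M$ is a
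homotopy of maps $F\to\tilde X$, so $\phi^*h$ is constant along it. By
(\ref{sa}.2), $E$ is a finite union of connected components of $M$. Hence $E$
and $Z=\ev(E\times F)$ are semialgebraic, as claimed.

Let $B$ be the boundary of $Z$ in $\tilde X$. It is closed in $\tilde X$,
semialgebraic and $\Gamma$-invariant. So it is tame and $\Gamma$ acts uniformly
on it. Applying (\ref{sa}.4) to $Z$ and to $\tilde X\setminus Z$ gives
$\dim_\R B<\dim_\R\tilde X$, and in particular $B\neq\tilde X$. Since $f$ is
continuous and open, $B=f^{-1}(\partial S)$ is a union of fibers. Therefore
$f(B)\neq\D$, and (\ref{top.lem}.1) forces $B=\emptyset$.

As $\tilde X$ is connected, $Z=\tilde X$. Thus every fiber is a submanifold
biholomorphic to $F$. By (\ref{fibers.prop}.2), $f$ is a submersion everywhere,
and hence so is $g$. Now apply (\ref{analytic}.3).
\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{main.pf}
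Assume (\ref{main}.1). Since $\D/\Gamma$ is a $K(\Gamma,1)$, some continuous map
$g:X\to\D/\Gamma$ induces $\sigma$. By (\ref{analytic}.1) we may take $g$ to be
harmonic for a K\"ahler metric on $X$. The space $\tilde X$ is tame, so the
equivariant lift $f:\tilde X\to\D$ is onto by (\ref{top.lem}.1). By Sard's
theorem $g$ is a submersion somewhere, and by (\ref{analytic}.2) it is
holomorphic or antiholomorphic. In the second case replace $f$ by $\bar f$ and
the action on $\D$ by its conjugate. Theorem \ref{bundle.thm} now gives
(\ref{main}.2).

Assume (\ref{main}.2) and let $F$ be the fiber of $g$. Then $\tilde X\to\D$ is
the pull-back of $g$. The convex domain $\D$ is Stein and contractible, so
$\tilde X\cong\D\times F$ by (\ref{analytic}.4). The manifold $F\subset X$ is
projective, and it is connected because $\tilde X$ is. This gives
(\ref{main}.3).

Lastly, $\D\times F$ is an open semialgebraic subset of $\PP^n\times F$, so
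(\ref{main}.3) implies (\ref{main}.1). \qed
\end{say}

\section{Remarks and a question}

Any proof of Theorem \ref{main} has to use or reprove a rigidity theorem.
Indeed, when $X$ is itself a quotient of a bounded symmetric domain and
$\sigma$ is an isomorphism, the statement is Mostow rigidity for $\D/\Gamma$.
In the proof above, rigidity serves only to produce the holomorphic map $g$.
Once $g$ is given, Theorem \ref{bundle.thm} applies equally to the disc, to
reducible domains and to $\C^n$.

Proposition \ref{fibers.prop} uses only the finite homotopy type of $\tilde X$,
and its conclusion cannot be improved to smoothness of $f$. Corr\^ea, Koll\'ar,
Schreieder and Wang \cite{CKSW} construct examples over an elliptic curve in
which $\tilde X$ is tame but $g$ has singular fibers. Our argument does not
decide the following weaker possibility, a case of a question from \cite{FdBK}.

\begin{ques}
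Under the assumptions of Proposition \ref{fibers.prop}, are all the sheaves
$R^ig_*\Z$ locally constant?
\end{ques}

By \cite{LMW} the answer is yes when $\D/\Gamma$ is an Abelian variety, and the
analog with rational coefficients holds when $\D$ is a ball.

\begin{thebibliography}{CKSW26}

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[BM47]{BM}
S.~Bochner and D.~Montgomery, \emph{Groups on analytic manifolds},
Ann. of Math. \textbf{48} (1947), 659--669.

\bibitem[CHK13]{CHK}
B.~Claudon, A.~H\"oring and J.~Koll\'ar, \emph{Algebraic varieties with
quasi-projective universal cover}, J. Reine Angew. Math. \textbf{679} (2013),
207--221.

\bibitem[CKSW26]{CKSW}
M.~Corr\^ea, J.~Koll\'ar, S.~Schreieder and B.~Wang, \emph{Invisible
singularities in complex algebraic geometry}, arXiv:2608.10973.

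\bibitem[ES64]{ES}
J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian manifolds},
Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem[FdBK12]{FdBK}
J.~Fern\'andez de Bobadilla and J.~Koll\'ar, \emph{Homotopically trivial
deformations}, J. Singul. \textbf{5} (2012), 85--93.

\bibitem[FG65]{FG}
W.~Fischer and H.~Grauert, \emph{Lokal-triviale Familien kompakter komplexer
Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965),
89--94.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry},
Wiley, 1978.

\bibitem[Got79]{Got}
D.~H.~Gottlieb, \emph{Poincar\'e duality and fibrations},
Proc. Amer. Math. Soc. \textbf{76} (1979), 148--150.

\bibitem[Gra58]{Gra}
H.~Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen
R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

\bibitem[Gro61]{Gro}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence
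en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert},
S\'eminaire Bourbaki, Exp.~221, 1960/61.

\bibitem[Hel78]{Hel}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978.

\bibitem[Hil02]{Hil}
J.~A.~Hillman, \emph{Four-manifolds, geometries and knots},
Geom. Topol. Monogr., vol.~5, 2002; revised version, arXiv:math/0212142.

\bibitem[KP12]{KP}
J.~Koll\'ar and J.~Pardon, \emph{Algebraic varieties with semialgebraic
universal cover}, J. Topol. \textbf{5} (2012), 199--212. Numbering as in
arXiv:1104.2309.

\bibitem[LMW21]{LMW}
Y.~Liu, L.~Maxim and B.~Wang, \emph{Aspherical manifolds, Mellin transformation
and a question of Bobadilla--Koll\'ar}, J. Reine Angew. Math. \textbf{781}
(2021), 1--18.

\bibitem[Mil68]{Mil}
J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of
Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

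\bibitem[Ope26]{OAI}
OpenAI, \emph{Semialgebraic universal covers of normal projective varieties},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Siu82]{Siu}
Y.-T.~Siu, \emph{Complex-analyticity of harmonic maps, vanishing and Lefschetz
theorems}, J. Differential Geom. \textbf{17} (1982), 55--138.

\bibitem[Wol72]{Wol}
J.~A.~Wolf, \emph{Fine structure of Hermitian symmetric spaces},
Symmetric spaces, Dekker, 1972, 271--357.

\end{thebibliography}

\end{document}
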